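\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mO}{\mathcal{O}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title[The Weyl law for perturbed Toeplitz band matrices]
{A short proof of the Weyl law for randomly perturbed Toeplitz band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

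\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the probabilistic Weyl law of
Sj\"ostrand and Vogel for $N\times N$ Toeplitz band matrices with a small complex
Gaussian perturbation. It rests on a rank inequality for arbitrary matrices with
Gaussian noise, obtained by integrating over a single complex Gaussian variable.
No Grushin problem, estimate on small singular values or theorem on zeros of
holomorphic functions is needed. We recover the full remainder estimate, in fixed
and in thin $N$-dependent domains, with a better bound on the probability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $N_\pm\geq 0$ with $M:=N_++N_-\geq 1$ and a Laurent polynomial
\begin{equation}\label{eq:p}
 p(\zeta)=\sum_{j=-N_-}^{N_+}a_j\zeta^j,\qquad a_j\in\C .
\end{equation}
If $\tau$ is the shift, $(\tau u)(k)=u(k-1)$, then $p(\tau)$ is a normal operator on
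$\ell^2(\Z)$ whose spectrum is the curve $\Gamma:=p(S^1)$. Its truncation is the
\emph{Toeplitz band matrix}
\begin{equation}\label{eq:PN}
 P_N=1_{[1,N]}\,p(\tau)\,1_{[1,N]}:\ \C^N\to\C^N .
\end{equation}
This matrix is in general not normal, and its eigenvalues may stay far from
$\Gamma$. For instance, $P_N$ is nilpotent when $p(\zeta)=\zeta$.

\subsection{The random perturbation}
Throughout, $Q$ is an $N\times N$ matrix whose entries are independent standard
complex Gaussian variables, that is, with density $\pi^{-1}\e^{-|w|^2}$ with respect
to the Lebesgue measure $L(dw)$ on $\C$. We put
\begin{equation}\label{eq:Pdelta}
 P_N^\delta=P_N+\delta Q,\qquad \delta>0 .
\end{equation}
Sj\"ostrand and Vogel \cite{SV1} proved that the eigenvalues of $P_N^\delta$ are
distributed along $\Gamma$ according to a Weyl law with a small remainder, even when
$\delta$ is sub-exponentially small in $N$. Our purpose is to give a short proof of
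their theorem.

Eigenvalues are always counted with algebraic multiplicity. For a square matrix $X$
and a function $\chi$ on $\C$ we write
\[
 S(\chi,X)=\sum_{\lambda\in\spec(X)}\chi(\lambda).
\]
We denote by $D(z,r)$ the open disc with centre $z$ and radius $r$, and by $L_{S^1}$
the arc length measure on $S^1$.

\section{Main results}

\subsection{Eigenvalue asymptotics in fixed smooth domains}
Let $\Omega\subset\C$ be a bounded, simply connected open set with smooth boundary,
independent of $N$. As in \cite{SV1}, we assume:
\begin{enumerate}
 \item[($\Omega$1)] the set $\partial\Omega\cap\Gamma$ is finite;
 \item[($\Omega$2)] $p'(\zeta)\neq0$ for every $\zeta\in S^1$ with
 $p(\zeta)\in\partial\Omega$;
 \item[($\Omega$3)] for every such $\zeta$, the vector $i\zeta p'(\zeta)$ is
 transversal to $\partial\Omega$ at $p(\zeta)$.
\end{enumerate}
Several branches of $\Gamma$ may cross $\partial\Omega$ at the same point. We work in
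the range
\begin{equation}\label{eq:range}
 N>M,\qquad 0<\delta\leq \frac{N^{-5/2}}{64},\qquad t\geq0 .
\end{equation}

\begin{theo}\label{thm:main}
Let $p$ be as in \eqref{eq:p} and let $\Omega$ satisfy
\textnormal{($\Omega$1)--($\Omega$3)}. There is a constant $C>0$, depending only on
$p$ and $\Omega$, such that for all $N,\delta,t$ as in \eqref{eq:range},
\begin{equation}\label{eq:main}
 \left|\#(\spec(P_N^\delta)\cap\Omega)
 -\frac{N}{2\pi}L_{S^1}\big(S^1\cap p^{-1}(\Omega)\big)\right|
 \leq C\Big(\log\frac1\delta+t\Big)\log N
\end{equation}
with probability $\geq1-\e^{-N}-2\e^{-t}$.
\end{theo}

This contains \cite[Theorem 2.1]{SV1}. Indeed, let $\varepsilon_0\in\,]0,1[$ and
assume, as is done there, that
\begin{equation}\label{eq:SVrange}
 C_1\e^{-N^{\varepsilon_0}/(2M)}\leq\delta\leq N^{-4}/C_1 ,
\end{equation}
where we may take $C_1=64$. Then $\log(1/\delta)\leq N^{\varepsilon_0}$. With
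$t=N^{\varepsilon_0}$, the remainder in \eqref{eq:main} is
$\mO(N^{\varepsilon_0}\log N)$, as in \cite{SV1}. The exceptional event has
probability at most $3\e^{-N^{\varepsilon_0}}$, which improves on the bound
\[
 \mO(\log N)\big(\e^{-N^2}+\delta^{-M}\e^{-N^{\varepsilon_0}/2}\big)
\]
obtained there. If $\delta$ is a power of $N$, the choice $t=\kappa\log N$ gives the
remainder $\mO((\log N)^2)$ with probability $1-\mO(N^{-\kappa})$. Thin
$N$-dependent domains are treated in Theorem \ref{thm:thin}.

\subsection{The empirical measure and related results}
Let $\xi_N=N^{-1}\sum_{\lambda\in\spec(P_N^\delta)}\delta_\lambda$ be the empirical
measure of the eigenvalues. The following extends \cite[Corollary 2.2]{SV1}.

\begin{cor}\label{cor:emp}
If $\delta=\delta_N$ satisfies \eqref{eq:range} and $\log(1/\delta)=o(N)$, then almost
surely $\xi_N$ converges weakly to $p_*(\frac1{2\pi}L_{S^1})$.
\end{cor}

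Perturbed Jordan blocks were studied by Davies and Hager \cite{DH} and by Guionnet,
Wood and Zeitouni \cite{GWZ}. In \cite{BPZ1,BPZ2}, Basak, Paquette and Zeitouni proved
the convergence of $\xi_N$ in probability for band matrices and $\delta=N^{-\gamma}$,
$\gamma>1/2$. Finer information on the position of the eigenvalues, for polynomially
small $\delta$, is obtained in \cite{BVZ}. We refer to \cite{Ba} for a survey.

In \cite{SV1}, the matrix $P_N$ is realized as a block of a larger circulant matrix,
which gives a Grushin problem. The proof then combines bounds on the singular values
of two blocks of the inverse, a nonlinear change of variables in the Gaussian measure,
an estimate on random determinants from \cite{HS}, and Sj\"ostrand's theorem \cite{Sj}
on the zeros of holomorphic functions of exponential growth. In \cite{SV2} the method
is extended to symbols with infinitely many terms, with the remainder $o(N)$.

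The work closest to our approach is that of O'Rourke and Wood \cite{OW}. They compare
the perturbed Toeplitz matrix with a circulant matrix carrying the \emph{same} noise,
and we take this strategy from them. Their tools are a quantitative replacement
principle and estimates on singular values. For polynomially small noise, which need
not be Gaussian, they obtain a local law for smooth linear statistics with error
$\mO(\log N)$. As they point out, their results concern linear statistics rather than
the counting function studied in \cite{SV1}.

\subsection{Outline of the proof}
The matrix $P_N$ differs from a circulant matrix by a matrix $B$ of rank at most $M$.
Along the complex line spanned by $B$, a determinant is a polynomial of degree at most
$M$, and adding $B$ merely translates one Gaussian coordinate. In Section
\ref{sec:rank} we deduce that adding $B$ changes $S(\chi,\cdot)$ by
$\mO(\|\Delta\chi\|_{L^1}\log\frac1\delta)$, with an exponential tail. This holds for
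every matrix, and it replaces all the steps of \cite{SV1} listed above. The circulant
matrix is normal, so the noise hardly moves its eigenvalues (Section \ref{sec:circ}).
It remains to squeeze $1_\Omega$ between two functions $\chi_\pm$ which resolve the
scale $1/N$ on $\Gamma$ and satisfy $\|\Delta\chi_\pm\|_{L^1}=\mO(\log N)$. This is
done in Section \ref{sec:count}. Corollary \ref{cor:emp} is proved in Section
\ref{sec:emp}.

We are not aware of an earlier statement of the rank inequality, Proposition
\ref{prop:rank}, but its ingredients are familiar. Averaging a fractional power over
one random variable, with the others frozen, is the device of Aizenman and Molchanov
\cite{AM}. Expressing linear statistics through $\log|\det|$ goes back to Girko, see
\cite{BC}. The covering of $\partial\Omega$ at the scale $N^{-1}+\dist(z,\Gamma)$ is
taken from \cite{SV1}, and the convexity argument in Lemma \ref{lem:cut} is the one
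behind Kato's inequality.

\section{A rank inequality for matrices with Gaussian noise}\label{sec:rank}

In this section $A$ and $B$ are arbitrary deterministic $N\times N$ matrices with
$\rank B\leq M$, and $\delta>0$ is arbitrary. We set
\[
 b=\|B\|_{\HS},\qquad \Lambda=1+\frac{3b}{\delta}.
\]

\begin{lemma}\label{lem:ratio}
We have
\[
 \E\left[\left|\frac{\det(A+B+\delta Q)}{\det(A+\delta Q)}\right|^{1/M}\right]
 \leq\Lambda .
\]
\end{lemma}

\begin{proof}
Both determinants are non-zero polynomials in the entries of $Q$, so almost surely
they do not vanish. We may assume that $b>0$. Write
\[
 Q=Q'+g\,B/b,\qquad g=\tr(QB^*)/b ,
\]
so that $Q'$ is orthogonal to $B$ for the Hilbert--Schmidt inner product. The law of
$Q$ has a density proportional to $\e^{-\|Q\|_{\HS}^2}=\e^{-\|Q'\|_{\HS}^2}\e^{-|g|^2}$.
Hence $g$ is a standard complex Gaussian variable, independent of $Q'$.

Fix $Q'$ and let $f(w)=\det(A+\delta Q'+w\delta B/b)$. In a basis adapted to $\ker B$,
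the variable $w$ occurs in at most $M$ columns, so $f$ is a polynomial of degree
$d\leq M$. For almost every $Q'$ it is not identically zero. Its roots
$w_1,\dots,w_d$ do not depend on $g$, and the quotient in the lemma is
\[
 \frac{f(g+b/\delta)}{f(g)}=\prod_{j=1}^d\Big(1+\frac{b/\delta}{g-w_j}\Big).
\]
Adding $M-d$ factors equal to $1$ and comparing the geometric and arithmetic means, we
get
\[
 \left|\frac{f(g+b/\delta)}{f(g)}\right|^{1/M}
 \leq1+\frac{b}{M\delta}\sum_{j=1}^d\frac1{|g-w_j|}.
\]
Since the density of $g$ is at most $1/\pi$, we have for every $w\in\C$
\[
 \E\Big[\frac1{|g-w|}\Big]\leq1+\frac1\pi\int_{|u|<1}\frac{L(du)}{|u|}=3 .
\]
We conclude by integrating first in $g$ and then in $Q'$.
\end{proof}

\begin{prop}\label{prop:rank}
Let $\chi\in C_c^2(\C;\R)$ and $t\geq0$. With probability $\geq1-\e^{-t}$,
\begin{equation}\label{eq:rank}
 S(\chi,A+B+\delta Q)-S(\chi,A+\delta Q)
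 \leq\frac{M}{2\pi}\,\|\Delta\chi\|_{L^1}\,(\log\Lambda+t).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\chi\not\equiv0$. Write
$\Delta\chi(z)L(dz)=\|\Delta\chi\|_{L^1}\,\sigma(z)\,\nu(dz)$, where $\sigma(z)=\pm1$
and $\nu$ is a probability measure, and put
\[
 R(z)=\frac{\det(A+B+\delta Q-z)}{\det(A+\delta Q-z)},\qquad
 Y=\int\log\big(|R(z)|^{\sigma(z)/M}\big)\,\nu(dz).
\]
By Green's formula
$\chi(\lambda)=\frac1{2\pi}\int\Delta\chi(z)\log|\lambda-z|\,L(dz)$, the left hand
side of \eqref{eq:rank} equals $\frac M{2\pi}\|\Delta\chi\|_{L^1}Y$. Lemma
\ref{lem:ratio}, applied to the pairs $(A-z,B)$ and $(A+B-z,-B)$, shows that
$\E[|R(z)|^{\pm1/M}]\leq\Lambda$ for every $z$. By the convexity of the exponential
and Tonelli's theorem,
\[
 \E[\e^Y]\leq\int\E\big[|R(z)|^{\sigma(z)/M}\big]\,\nu(dz)\leq\Lambda .
\]
Markov's inequality now gives $\mathbb P[Y>\log\Lambda+t]\leq\e^{-t}$.
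\end{proof}

\section{Comparison with a circulant matrix}\label{sec:circ}

From now on we assume \eqref{eq:range}. Let $A_N$ be the operator $p(\tau)$ acting on
$\ell^2(\Z/N\Z)\simeq\C^N$, and put $A_N^\delta=A_N+\delta Q$. The discrete Fourier
transform shows that $A_N$ is normal, with eigenvalues
\[
 \mu_k=p(\e^{2\pi ik/N})\in\Gamma,\qquad k=1,\dots,N .
\]
The $k$th rows of $P_N$ and $A_N$ agree when $N_+<k\leq N-N_-$. Hence $B=P_N-A_N$ has
rank at most $M$, and $\|B\|_{\HS}\leq\sqrt M\,\|B\|\leq2\sqrt M\sum|a_j|$. By
Proposition \ref{prop:rank}, there is a constant $C_p$, depending only on $p$, such
that for each $\chi\in C_c^2(\C;\R)$,
\begin{equation}\label{eq:compare}
 S(\chi,P_N^\delta)\leq S(\chi,A_N^\delta)
 +C_p\|\Delta\chi\|_{L^1}\Big(\log\frac1\delta+t\Big)
 \quad\text{with probability }\geq1-\e^{-t}.
\end{equation}

The next lemma combines two textbook arguments, see \cite[Section 4.4]{Ve} and
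\cite[Chapter VI]{Bh}. We set
\[
 h=\frac1{4N}.
\]

\begin{lemma}\label{lem:match}
With probability $\geq1-\e^{-N}$, the eigenvalues $\lambda_1,\dots,\lambda_N$ of
$A_N^\delta$ can be numbered so that $|\lambda_k-\mu_k|\leq h$ for all $k$.
\end{lemma}

\begin{proof}
By comparison of volumes, the unit sphere of $\C^N$ has a $\frac14$-net with at most
$9^{2N}$ points, and $\|Q\|\leq2\max|\langle Qx,y\rangle|$, where $x,y$ run through
the net. Each $\langle Qx,y\rangle$ is a standard complex Gaussian variable, so
\[
 \mathbb P[\|Q\|>8\sqrt N]\leq9^{4N}\e^{-16N}\leq\e^{-N}.
\]
Suppose that $\|Q\|\leq8\sqrt N$, so that $\|\delta Q\|\leq h/(2N)$ by
\eqref{eq:range}. Since $A_N$ is normal, $\|(A_N-z)^{-1}\|=1/\min_k|z-\mu_k|$. Thus
for $0\leq s\leq1$, the spectrum of $A_N+s\delta Q$ lies in the union of the $N$
closed discs of radius $h/(2N)$ centred at the $\mu_k$. By continuity in $s$, each
connected component of this union contains equally many eigenvalues of $A_N^\delta$
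and of $A_N$. Each component has diameter at most $h$.
\end{proof}

\section{Counting eigenvalues}\label{sec:count}

\subsection{Cut-off functions}

\begin{lemma}\label{lem:cut}
Let $U\subset\C$ be a bounded set with
$\partial U\subset\bigcup_{j=1}^KD(z_j,r_j)$. Then there exist
$\chi_\pm\in C_c^2(\C;[0,1])$ such that
\[
 \chi_-\leq1_U\leq\chi_+,\qquad
 \chi_\pm=1_U\ \text{ outside }\bigcup_{j=1}^KD(z_j,2r_j),\qquad
 \|\Delta\chi_\pm\|_{L^1}\leq C_0K,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(D(0,2);[0,1])$ equal to $1$ on $D(0,1)$, and set
\[
 \Psi(z)=\sum_{j=1}^K\psi\Big(\frac{z-z_j}{r_j}\Big),\qquad
 F(s)=\max(1-s,0)^3,\qquad u=F\circ\Psi .
\]
Then $u\in C^2(\C;[0,1])$ vanishes near $\partial U$ and equals $1$ outside the discs
$D(z_j,2r_j)$. Since $F''\geq0$ and $|F'|\leq3$ on $[0,\infty[$,
\[
 \Delta u=F''(\Psi)|\nabla\Psi|^2+F'(\Psi)\Delta\Psi\geq-3|\Delta\Psi| .
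\]
As $1-u$ has compact support, $\int\Delta u\,L(dz)=0$, so $\|\Delta u\|_{L^1}$ is twice
the integral of the negative part of $\Delta u$. In the plane, the $L^1$ norm of the
Laplacian is invariant under dilations. Hence
\[
 \|\Delta u\|_{L^1}\leq6\|\Delta\Psi\|_{L^1}\leq6K\|\Delta\psi\|_{L^1}.
\]
The functions $\chi_-=1_Uu$ and $\chi_+=1-(1-1_U)u$ have the required properties,
because $|\Delta\chi_\pm|\leq|\Delta u|$.
\end{proof}

\subsection{Counting eigenvalues in a general domain}
Let $U\subset\C$ be the interior of a rectifiable Jordan curve, which may depend on
$N$. Define
\[
 I(U)=\int_{\partial U}\frac{|dz|}{h+\dist(z,\Gamma)},\qquad
 J(U)=\#\{k;\ \dist(\mu_k,\partial U)\leq3h\}.
\]

\begin{prop}\label{prop:count}
There is a constant $C>0$, depending only on $p$, such that with probability
$\geq1-\e^{-N}-2\e^{-t}$,
\[
 \big|\#(\spec(P_N^\delta)\cap U)-\#\{k;\ \mu_k\in U\}\big|
 \leq J(U)+C\,(1+I(U))\Big(\log\frac1\delta+t\Big).
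\]
\end{prop}

\begin{proof}
\emph{1.} Put $r(z)=\frac14(h+\dist(z,\Gamma))$. Starting from any
$z_1\in\partial U$, we pass from $z_j$ to $z_{j+1}$ by following $\partial U$ along an
arc of length $r_j=r(z_j)$. We stop as soon as these half-open arcs cover
$\partial U$, say after $K$ steps. The $j$th arc lies in $D(z_j,r_j)$, where
$r\leq2r_j$. So each of the first $K-1$ arcs contributes at least $1/8$ to $I(U)$, and
$K\leq1+8I(U)$. Let $\chi_\pm$ be the functions that Lemma \ref{lem:cut} associates
with these discs.

\smallskip
\emph{2.} We work on the event of Lemma \ref{lem:match}. If
$\dist(\mu_k,\partial U)>3h$, then for every $j$,
\[
 2r_j\leq\tfrac12\big(h+|z_j-\mu_k|\big)<|z_j-\mu_k|-h\leq|z_j-\lambda_k| ,
\]
and therefore $\chi_\pm(\lambda_k)=1_U(\lambda_k)=1_U(\mu_k)$. Each of the other
$J(U)$ indices gives an error of at most $1$, so
\begin{equation}\label{eq:circcount}
 \big|S(\chi_\pm,A_N^\delta)-\#\{k;\ \mu_k\in U\}\big|\leq J(U).
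\end{equation}

\smallskip
\emph{3.} Let $\mathcal R=C_pC_0K(\log\frac1\delta+t)$. We apply \eqref{eq:compare} to
$\chi_+$ and to $-\chi_-$. With probability $\geq1-2\e^{-t}$,
\[
 S(\chi_-,A_N^\delta)-\mathcal R\leq S(\chi_-,P_N^\delta)
 \leq\#(\spec(P_N^\delta)\cap U)
 \leq S(\chi_+,P_N^\delta)\leq S(\chi_+,A_N^\delta)+\mathcal R .
\]
Together with \eqref{eq:circcount} and the bound on $K$, this proves the proposition.
\end{proof}

\subsection{Counting eigenvalues in a fixed smooth domain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parametrize $\partial\Omega$ by arc length, $s\mapsto x(s)$, and put
$y(\theta)=p(\e^{i\theta})$. The map $(s,\theta)\mapsto x(s)-y(\theta)\in\R^2$ is
defined on a torus. By ($\Omega$2) and ($\Omega$3), its differential is invertible at
each of its zeros, so it has finitely many zeros $(s_m,\theta_m)$, $m=1,\dots,n$.
Taylor's formula near the zeros, and compactness away from them, give a constant $c>0$
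such that
\[
 |x(s)-y(\theta)|\geq c\min_m\big(|s-s_m|+|\theta-\theta_m|\big).
\]
Here distances are measured on the respective circles, and a minimum over $m$ is read
as $1$ when $n=0$. Consequently,
\begin{equation}\label{eq:trans}
 \dist(x(s),\Gamma)\geq c\min_m|s-s_m|,\qquad
 \dist(y(\theta),\partial\Omega)\geq c\min_m|\theta-\theta_m| .
\end{equation}
Since $h=1/(4N)$ and $\int_0^a(h+cs)^{-1}ds=c^{-1}\log(1+ca/h)$, the first inequality
gives $I(\Omega)=\mO(\log N)$. Since the angles $2\pi k/N$ are equally spaced, the
second one gives $J(\Omega)=\mO(1)$. Finally, the set
$\{\theta;\ y(\theta)\in\Omega\}$ is either the whole circle or a union of at most $n$
arcs, so
\begin{equation}\label{eq:weyl}
 \#\{k;\ \mu_k\in\Omega\}
 =\frac N{2\pi}L_{S^1}\big(S^1\cap p^{-1}(\Omega)\big)+\mO(1).
\end{equation}
The theorem now follows from Proposition \ref{prop:count} with $U=\Omega$.
\end{proof}

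\subsection{Counting eigenvalues in thin $N$-dependent domains}
Let $\rho\geq1/N$, and let $T_\rho=\{z\in\C;\ \dist(z,\Gamma)<\rho\}$ be the tube of
radius $\rho$ around $\Gamma$. For $\delta$ as in \eqref{eq:SVrange} and
$t=N^{\varepsilon_0}$, the next result gives \cite[Theorem 6.5]{SV1}.

\begin{theo}\label{thm:thin}
Let $\Omega$ be as in Theorem \ref{thm:main}. Let $\Omega_N$ be the interior of a
rectifiable Jordan curve such that $\Omega_N\cap T_\rho=\Omega\cap T_\rho$, and let
$\ell$ be the length of $\partial\Omega_N\setminus T_\rho$. For $N,\delta,t$ as in
\eqref{eq:range}, with probability $\geq1-\e^{-N}-2\e^{-t}$,
\[
 \left|\#(\spec(P_N^\delta)\cap\Omega_N)
 -\frac N{2\pi}L_{S^1}\big(S^1\cap p^{-1}(\Omega)\big)\right|
 \leq C\Big(\frac\ell\rho+\log(1+\rho N)\Big)\Big(\log\frac1\delta+t\Big),
\]
where $C$ depends only on $p$ and $\Omega$.
\end{theo}

\begin{proof}
The tube is open, so $\partial\Omega_N$ and $\partial\Omega$ agree inside it. As
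$\rho>3h$, we get $J(\Omega_N)=J(\Omega)=\mO(1)$, and both domains contain the same
$\mu_k$. By \eqref{eq:trans}, $x(s)\in T_\rho$ implies $\min_m|s-s_m|<\rho/c$. So the
part of $\partial\Omega_N$ inside the tube contributes $\mO(\log(1+\rho N))$ to
$I(\Omega_N)$, while the rest contributes at most $\ell/\rho$. We conclude by
Proposition \ref{prop:count} and \eqref{eq:weyl}.
\end{proof}

\begin{remark}
One can also count the eigenvalues outside the tube directly. Let $1/N\leq\rho\leq1$.
The set $U=\{z;\ \dist(z,\Gamma)\leq h\}$ is covered by $\mO(1/\rho)$ discs of radius
$\rho/2$ centred on $\Gamma$. Lemma \ref{lem:cut} gives
$1_U\leq\chi_+\leq1_{T_\rho}$ with $\|\Delta\chi_+\|_{L^1}=\mO(1/\rho)$, and on the
event of Lemma \ref{lem:match} we have $S(\chi_+,A_N^\delta)=N$. Applying
\eqref{eq:compare} to $-\chi_+$, we find that
\[
 \#(\spec(P_N^\delta)\setminus T_\rho)\leq\frac{C}{\rho}\Big(\log\frac1\delta+t\Big)
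\]
with probability $\geq1-\e^{-N}-\e^{-t}$. In particular, under \eqref{eq:SVrange} and
for $\varepsilon_0<\varepsilon<1$, all but $o(N)$ eigenvalues lie within
$N^{-1+\varepsilon}$ of $\Gamma$, with probability $\geq1-2\e^{-N^{\varepsilon_0}}$.
\end{remark}

\section{Convergence of the empirical measure}\label{sec:emp}

\begin{proof}[Proof of Corollary \ref{cor:emp}]
Fix $\chi\in C_c^2(\C;\R)$. We use \eqref{eq:compare} for $\pm\chi$ with $t=2\log N$,
together with Lemma \ref{lem:match}. The exceptional probabilities are summable in
$N$, so by the Borel--Cantelli lemma, almost surely,
\[
 \int\chi\,d\xi_N=\frac1N\sum_{k=1}^N\chi(\mu_k)+o(1)
 \longrightarrow\frac1{2\pi}\int_{S^1}\chi\circ p\ dL_{S^1}.
\]
Almost surely this holds for all $\chi$ in a countable family which is uniformly dense
in $C_c(\C;\R)$, and hence for all $\chi\in C_c(\C;\R)$. Since the limit is a
probability measure, the convergence is weak.
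\end{proof}

\end{document}
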